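# Bistable fronts for arbitrary Lévy operators: existence, uniqueness and a sharp criterion for exponential stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=Lu+f(u)$ on the line, where $f$ is bistable and $L$ generates an arbitrary Lévy process. No symmetry, density or moment condition is imposed. A monotone travelling front always exists, and it is unique unless the process is compound Poisson in the frame of the front. The front is globally exponentially stable if and only if its profile is Lipschitz and the law of the process is not purely singular at some time. In particular, the theorem of Achleitner and Kuehn for Riesz–Feller operators of order $1<\alpha\le2$ extends to all Riesz–Feller operators except $\pm\partial_x$, for which it is false.

## 1. Introduction

### Setting

Let $X$ be a real Lévy process with generator
$$Lu=\frac{\sigma^2}{2}u''+bu'+\int\big(u(\cdot+y)-u-yu'\,1_{|y|\le1}\big)\,\nu(dy),$$
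where $\sigma\ge0$, $\nu(\{0\})=0$ and $\int\min(1,y^2)\,\nu(dy)<\infty$. We consider
$$u_t=Lu+f(u),\qquad x\in\mathbb R,\ t>0,\tag{1}$$
under one of the following hypotheses.

- **(F0)** $f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and for some $a\in(0,1)$ we have $f<0$ on $(0,a)$ and $f>0$ on $(a,1)$.
- **(F)** In addition, $f\in C^1[0,1]$, $f'(0)<0$ and $f'(1)<0$.

A *solution* is a Borel function with values in $[0,1]$ such that, for all $x$ and $t$,
$$u(x,t)=\mathbb E\,u_0(x+X_t)+\int_0^t\mathbb E\,f\big(u(x+X_s,t-s)\big)\,ds.\tag{2}$$
By Itô's formula, the classical solutions of [1] satisfy (2).

A *front* $(U,c)$ is a solution $U(x-ct)$ with $U(-\infty)=0$ and $U(+\infty)=1$. It is *monotone* if $U$ is nondecreasing. A Borel datum $u_0:\mathbb R\to[0,1]$ is *front-like* if
$$\limsup_{x\to-\infty}u_0(x)<a<\liminf_{x\to+\infty}u_0(x).$$
The front *attracts* $u_0$ if $\|u(\cdot,t)-U(\cdot-ct+h)\|\to0$ for some $h$. Here and below $\|\cdot\|$ is the supremum norm.

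We need three further notions.

- $X$ is *lattice* if $\sigma=0$ and $\nu$ is carried by $\ell\mathbb Z$ for some $\ell>0$.
- $X$ is *spread out* if the law of $X_t$ has a nonzero absolutely continuous part for some $t>0$, and hence for all larger $t$. Such a process is not lattice.
- A speed $c$ is *pinned* if $X_t+ct$ is a compound Poisson process, possibly zero. At most one speed is pinned, and none is if $\sigma>0$ or $\nu(\mathbb R)=\infty$.

### Previous results

For $L=\partial_x^2$, existence, uniqueness and exponential stability are classical [9]. Achleitner and Kuehn [1, Theorem 1.1] extended them to the Riesz–Feller operators $D^\alpha_\theta$ with $1<\alpha\le2$. These have symbol $-|\xi|^\alpha e^{i\,\mathrm{sgn}(\xi)\theta\pi/2}$, where $|\theta|\le\min(\alpha,2-\alpha)$. They left the range $0<\alpha\le1$ open.

For the symmetric fractional Laplacian, fronts were constructed by Cabré–Sire [4] and Palatucci–Savin–Valdinoci [12] in the balanced case, and by Chmaj [6] and Gui–Zhao [10] in general. Their global stability was studied by Ma–Niu–Wang [11].

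For finite $\nu$ with a smooth density, Bates–Fife–Ren–Wang [2] and Chen [5] obtained existence, uniqueness and stability results. Yagisita [14] proved existence for every finite $\nu$ when $\sigma=0$ and $f'(a)>0$. He and Fang–Zhao [8] also gave abstract existence theorems, which assume a counter-propagation condition.

The most general result I know for infinite $\nu$ is due to Bouin and Coville [3]. They assume that $\sigma=0$, that $\nu$ is symmetric and atomless, that $f'(a)>0$ and that $\int_0^1f\ne0$. They prove existence of a front and uniqueness of its speed. For infinite $\nu$ they also prove that the speed is nonzero and that the profile is regular and unique. They describe existence for a general nonsymmetric infinite measure as "largely an open question".

### New results

**Theorem 1 (existence).** Assume (F0). For every Lévy process, equation (1) has a monotone front.

**Theorem 2 (uniqueness).** Assume (F). All monotone fronts have the same speed $c$. If $c$ is not pinned, then:

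- a monotone front $U$ is continuous and strictly increasing;
- every front has speed $c$;
- every front that is continuous or monotone is a translate of $U$.

**Theorem 3 (stability).** Assume (F), and let $(U,c)$ be a monotone front.

1. $U$ attracts all continuous nondecreasing front-like data if and only if $U$ is continuous and $X$ is not lattice.
2. $U$ attracts all front-like data if and only if $U$ is continuous and $X$ is spread out.
3. The following are equivalent.
   - (i) $U$ is Lipschitz and $X$ is spread out.
   - (ii) There is $\kappa>0$ such that for every front-like $u_0$ there are $h$ and $C$ with
   $$\|u(\cdot,t)-U(\cdot-ct+h)\|\le Ce^{-\kappa t}\qquad(t\ge0).$$
   - (iii) Such an estimate holds for every continuous front-like $u_0$, with $\kappa>0$ allowed to depend on $u_0$.

**Theorem 4 (explicit conditions).** Assume (F), and let $(U,c)$ be a monotone front. Suppose that one of the following holds.

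- (a) $X_t$ has a density for every $t>0$.
- (b) The absolutely continuous part of $\nu$ has mass, possibly infinite, greater than $\max_{[0,1]}f'$.
- (c) $\nu$ is finite and $c$ is not pinned.
- (d) $X$ is symmetric and $c\ne0$.

Then $U\in C^1_b$ and $U'>0$. If $f\in C^k$, then $U\in C^k_b$, and for $k\ge2$ the equation $LU+cU'+f(U)=0$ holds pointwise.

In cases (a) and (b), Theorem 3(3)(ii) holds and every front is a translate of $(U,c)$. In cases (c) and (d), Theorem 3(3)(ii) holds if and only if $X$ is spread out.

**Corollary 5.** Let $0<\alpha\le2$, $|\theta|\le\min(\alpha,2-\alpha)$ and $(\alpha,\theta)\ne(1,\pm1)$. Let $f\in C^\infty$ satisfy (F). Then $u_t=D^\alpha_\theta u+f(u)$ has a front with $U\in C_b^\infty$ and $U'>0$. It is unique up to translation, and it attracts every front-like datum at an exponential rate independent of the datum. For $(\alpha,\theta)=(1,\pm1)$ there is no continuous front.

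Theorem 1 answers the question of [3] in the bistable case, and Corollary 5 covers the range left open in [1]. We never assume $f'(a)>0$ or $\int_0^1 f\neq0$. I know of no earlier necessary and sufficient condition for stability in this class of equations.

Two points are not addressed. We do not claim uniqueness of discontinuous pinned profiles. We also do not decide whether nonmonotone continuous data converge, without a rate, when $X$ is neither lattice nor spread out.

### Methods

The two normalisations in the existence proof follow [5, 14, 8]. The new step is a martingale argument that excludes the splitting of a front for every Lévy process. For stability we replace the Fife–McLeod barriers [9] by barriers that use no derivative of $U$, and combine them with a version of Chen's squeezing argument [5]. The necessity in Theorem 3(3) comes from Baire's theorem and the total ordering of the translates of $U$.

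## 2. Preliminaries

Under (F), extend $f$ affinely to a $C^1$ function on $\mathbb R$, and let $\omega$ be the modulus of continuity of $f'$. Fix $K$ strictly larger than the Lipschitz constant of $f$, and put
$$g(u)=u+f(u)/K.$$
This is an increasing map of $[0,1]$ onto itself, with fixed points $0,a,1$.

Given $c$, put $Y_t=X_t+ct$ and $P_tw(x)=\mathbb E\,w(x+Y_t)$. **From now on we work in the moving frame.** That is, we replace $u(x,t)$ by $u(x+ct,t)$, which solves (2) with $Y$ in place of $X$. Fronts with speed $c$ become stationary.

For Borel functions $w,F$ that are bounded on bounded time intervals, write $\mathcal Dw=F$ if
$$w(t)=P_tw(0)+\int_0^tP_{t-s}F(s)\,ds\quad\text{everywhere}.$$
Write $\mathcal Dw\ge G$ if this holds for some $F\ge G$. The relation $\mathcal Dw=F$ is linear and is preserved by forward time shifts. For a $C^1$ function $\lambda(t)$ it implies $\mathcal D(\lambda w)=\lambda F+\lambda'w$. To see this, apply the product rule to $s\mapsto\lambda(s)P_{t-s}w(s)(x)$.

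**Comparison.** Suppose that $\mathcal Dw\ge qw$ with $|q|\le K$, and that $w(0)\ge0$. Then $w\ge0$. Indeed, $z=e^{Kt}w$ satisfies $z(t)\ge\int_0^tP_{t-s}[(K+q)z](s)\,ds$. By iteration, a bound $z\ge-C$ improves to $z\ge-C(2Kt)^n/n!$ for every $n$.

Picard iteration gives a unique solution of $\mathcal Du=f(u)$ for each datum, and preserves continuity in $x$. By comparison, the flow preserves order, monotonicity in $x$ and the range $[0,1]$.

**Feynman–Kac formula.** If $\mathcal Dw=qw$ with $|q|\le K$, iterating the integral equation gives
$$w(x,t)=\mathbb E\Big[w(x+Y_t,0)\exp\int_0^tq(x+Y_s,t-s)\,ds\Big].\tag{3}$$
Under (F), this applies to the difference $w=u-v$ of two solutions, with $q=\int_0^1f'(v+rw)\,dr$. Hence
$$e^{-Kt}P_t[w(0)^+]-e^{Kt}P_t[w(0)^-]\le w(t)\le e^{Kt}P_t[w(0)^+].\tag{4}$$

**The stationary equation.** Let $\tau$ be an exponential time of rate $K$, independent of $X$. Put $Z=Z_c=X_\tau+c\tau$ and $Rw(x)=\mathbb E\,w(x+Z)$. By the product rule, $V$ is stationary if and only if
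$$V=e^{-Kt}P_tV+\int_0^tKe^{-Ks}P_sg(V)\,ds\quad\text{for all }t.$$
This is equivalent to
$$V=Q_cV,\qquad\text{where } Q_cV(x)=\mathbb E\,g\big(V(x+Z_c)\big).\tag{5}$$
In one direction, let $t\to\infty$. In the other, split the integral $\int_0^\infty Ke^{-Ks}P_sg(V)\,ds$ at $s=t$. This equivalence needs only (F0).

## 3. Proof of Theorem 1

Let $\mathcal N$ be the set of right-continuous nondecreasing functions $\mathbb R\to[0,1]$, with the topology of $L^1_{\rm loc}$. It is convex, and it is compact by Helly's theorem. An inequality between members of $\mathcal N$ that holds almost everywhere on $[p,q)$ holds everywhere on $[p,q)$.

By dominated convergence and Fubini's theorem, $(V,c)\mapsto Q_cV$ is continuous from $\mathcal N\times\mathbb R$ to $\mathcal N$. Also $Q_cV(\pm\infty)=g(V(\pm\infty))$.

Put $a_-=a/2$ and $a_+=(1+a)/2$. Since $g(a_-)<a_-$ and $g(a_+)>a_+$, we can choose $C>0$ so large that
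$$g(a_+)\,\mathbb P(Z_C\ge1)>a_+,\qquad g(a_-)+\mathbb P(Z_{-C}\ge0)<a_-.\tag{6}$$

**Step 1: a truncated problem.** For $n\ge2$, let $\Pi_nV$ equal $0$ on $(-\infty,-n)$, $V$ on $[-n,n)$, and $1$ on $[n,\infty)$. Let $\pi$ be the nearest-point projection onto $[-C,C]$. By the Schauder–Tychonoff theorem, the map
$$(V,c)\mapsto\Big(\Pi_nQ_cV,\ \pi\Big(c+a-\int_0^1V\Big)\Big)$$
has a fixed point $(V_n,c_n)\in\mathcal N\times[-C,C]$. It satisfies
$$V_n\le Q_{c_n}V_n\ \text{ on }(-\infty,n),\qquad V_n\ge Q_{c_n}V_n\ \text{ on }[-n,\infty).\tag{7}$$
Put $x_n^\pm=\min\{x:V_n(x)\ge a_\pm\}\in[-n,n]$.

If $\int_0^1V_n<a$, then $c_n=C$ and $x_n^+>0$. So (7) gives
$$a_+>V_n(x_n^+-1)\ge g(a_+)\,\mathbb P(Z_C\ge1).$$
If $\int_0^1V_n>a$, then $c_n=-C$ and $x_n^-\le1$. So (7) gives
$$a_-\le V_n(x_n^-)\le g(a_-)+\mathbb P(Z_{-C}\ge0).$$
Both conclusions contradict (6). Therefore $\int_0^1V_n=a$, and consequently $x_n^-\le1$ and $x_n^+>0$.

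Pass to a subsequence along which $c_n\to c$ and $x_n^+-x_n^-$ either is bounded or tends to infinity.

**Step 2: the bounded case.** Here both sequences $x_n^\pm$ are bounded. By (7), a subsequential limit $U$ of $V_n$ satisfies $U=Q_cU$. Moreover $U(-\infty)\le a_-$ and $U(+\infty)\ge a_+$. These limits are fixed points of $g$, so they are $0$ and $1$. Thus $U$ is a monotone front.

**Step 3: the unbounded case.** If $Z_c=0$ almost surely, then $1_{[0,\infty)}$ solves (5) and we are done. We show that the remaining case cannot occur.

Along a further subsequence, $V_n(\cdot+x_n^\pm)\to V^\pm$ in $\mathcal N$. Since $x_n^+-x_n^-\to\infty$,
$$V^-(-\infty)\le a_-\le V^-(+\infty)\le a_+,\qquad a_-\le V^+(-\infty)\le a_+\le V^+(+\infty).$$
Since $-n\le x_n^-\le1$, (7) gives $V^-\le Q_cV^-$ on $\mathbb R$, with equality on $[0,\infty)$. Likewise $V^+\ge Q_cV^+$ on $\mathbb R$, with equality on $(-\infty,0)$. So $V^-(+\infty)$ and $V^+(-\infty)$ are fixed points of $g$, and both equal $a$.

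Thus $V^-\le a\le V^+$. This gives $g(V^-)\le V^-$ and $g(V^+)\ge V^+$, and therefore
$$V^-\le RV^-,\qquad V^+\ge RV^+.$$
Let $S_k$ be the random walk with steps distributed as $Z_c$. Then $V^-(x+S_k)$ is a bounded submartingale and $V^+(x+S_k)$ is a bounded supermartingale. Both converge almost surely.

A random walk whose step is not identically zero either tends to $+\infty$ almost surely, or tends to $-\infty$ almost surely, or almost surely has $\liminf=-\infty$ and $\limsup=+\infty$ [7, Theorem 4.1.2]. If $\liminf S_k=-\infty$ almost surely, then for every $x$,
$$V^-(x)\le\mathbb E\lim_kV^-(x+S_k)=V^-(-\infty)\le a_-.$$
This contradicts $V^-(+\infty)=a$. Otherwise $S_k\to+\infty$, and the same argument gives $V^+\ge a_+$. This contradicts $V^+(-\infty)=a$. ∎

## 4. Positivity

From now on (F) holds. Call a random variable *arithmetic* if it is concentrated on a set $p+\ell\mathbb Z$.

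**Lemma 6.** Let $S_n$ be a random walk whose step is not arithmetic and takes both signs with positive probability. For every bounded open interval $I\neq\emptyset$ and every compact set $J$, there is $n$ such that $\inf_{x\in J}\mathbb P(x+S_n\in I)>0$.

*Proof.* Let $\Sigma_n$ be the support of $S_n$, so that $\Sigma_m+\Sigma_n\subset\Sigma_{m+n}$. The group generated by $\Sigma_1-\Sigma_1$ is dense, so it contains some $d\in(0,|I|)$. Hence some $\Sigma_k$ contains two points at distance $d$. It follows that $\Sigma_{2kN}$ contains a progression $\{p_N+jd:|j|\le N\}$.

Fix $s_-<0<s_+$ in $\Sigma_1$. Add a suitable nonnegative integer multiple of one of them. This shows that some $\Sigma_n$ contains such a progression with centre of modulus at most $s_+-s_-$. For $N$ large, this progression meets $I-x$ for every $x\in J$. So the lower semicontinuous function $x\mapsto\mathbb P(x+S_n\in I)$ is positive on $J$. ∎

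**Lemma 7.** If $c$ is not pinned, then $Z$ has no atoms, and every monotone front with speed $c$ is continuous. If in addition $\nu$ is finite, then $Z$ has a density.

*Proof.* If $\sigma>0$, then $Z$ has a density. If $\nu(\mathbb R)=\infty$, then $Y_t$ is atomless for each $t>0$ [13, Theorem 27.4], and so is $Z$.

In the remaining case, $Y_t-vt$ is compound Poisson for some $v\ne0$. For a Lebesgue null set $B$, Fubini's theorem gives
$$\mathbb P(Z\in B)=\sum_{k\ge0}\int_0^\infty Ke^{-(K+\nu(\mathbb R))t}\,\frac{t^k}{k!}\,\nu^{*k}(B-vt)\,dt=0.$$

Finally, for a monotone front $U$, the function $g(U)$ has only countably many discontinuities. So $U=Rg(U)$ is continuous by dominated convergence. ∎

In the rest of this section and in Sections 5 and 6 we assume:

**(H)** $(U,c)$ is a continuous monotone front, and either $c$ is not pinned or $X$ is not lattice.

Write $U_h=U(\cdot+h)$ and $D_h=U_h-U$. Note that $U$ is uniformly continuous.

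**Lemma 8.** Assume (H).

1. Lemma 6 applies to the step $Z$. If $X$ is not lattice, it also applies to the step $Y_1$.
2. If $V\le W$ are distinct continuous fronts with speed $c$, then $V<W$ everywhere. In particular, $U$ is strictly increasing.
3. If $X$ is spread out and $J$ is compact, there are $n$ and $\mu>0$ such that $P_nw\ge\mu\int_{-1}^1w$ on $J$ for all bounded Borel $w\ge0$.

*Proof.* (1) If $Z\ge0$ almost surely, then (5) gives $U\ge g(U)$. This is false, because $U$ takes values in $(a,1)$. Similarly, $Z\le0$ almost surely is impossible.

If $Y_1\ge0$ almost surely, the same holds for every $Y_{1/k}$. By addition and right-continuity it then holds for all $Y_t$, and hence for $Z$. The same applies to the opposite sign. So $Y_1$ also takes both signs.

If $c$ is not pinned, then $Z$ is atomless and so is not arithmetic. If $X$ is not lattice, write $\mathbb Ee^{i\xi Y_t}=e^{-t\Psi(\xi)}$. Then
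$$\operatorname{Re}\Psi(\xi)=\frac{\sigma^2\xi^2}{2}+\int(1-\cos\xi y)\,\nu(dy)>0\qquad(\xi\ne0).$$
The characteristic functions of $Y_1$ and $Z$ are $e^{-\Psi}$ and $K/(K+\Psi)$. Both have modulus less than $1$ for $\xi\neq0$, so neither variable is arithmetic.

(2) Let $\gamma=\min g'>0$. By (5), $W-V\ge\gamma^nR^n(W-V)$ for every $n$. Since $W-V$ is bounded below by a positive constant on some interval, Lemma 6 gives the claim.

(3) For some integer $k$, the law of $Y_k$ dominates $\varphi(z)\,dz$, where $\varphi\ge0$ is bounded and has positive integral. The convolution $\varphi*\varphi$ is continuous and nonzero. So the law of $Y_{2k}$ dominates $\varepsilon1_I(z)\,dz$ for some bounded open interval $I$ and some $\varepsilon>0$. Hence
$$P_{2k+m}w(x)\ge\varepsilon\int_{-1}^1w(y)\,\mathbb P(x-y+Y_m\in-I)\,dy.$$
Apply Lemma 6 with the compact set $J+[-1,1]$. ∎

## 5. Barriers and uniqueness

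**Lemma 9 (trapping).** There are $\beta,M>0$ and $\delta\in(0,1)$ with the following property. Let $h\in\mathbb R$ and $0<\lambda\le1$. If
$$u_0\le U_h-\lambda\ \text{ on }\{|x+h|\le M\},\qquad u_0\le U_h+\delta\lambda\ \text{ on }\mathbb R,$$
then $u(t)\le U_h+\lambda e^{-\beta t}$ for all $t\geq0$.

Symmetrically, if $u_0\ge U_h+\lambda$ on $\{|x+h|\le M\}$ and $u_0\ge U_h-\delta\lambda$ on $\mathbb R$, then $u(t)\ge U_h-\lambda e^{-\beta t}$.

*Proof.* We may take $h=0$. Make the following choices, in order.

- Choose $\beta>0$ and $d\in(0,1/4)$ such that $f'\le-\beta$ outside $[2d,1-2d]$.
- Choose $M_0$ such that $U(1-M_0)<d$ and $U(M_0-1)>1-d$.
- Choose $k\in(0,1]$ such that $\omega(\|D_k\|)\le\beta/2$, and put $D=U-U_{-k}>0$.
- Choose $\delta\in(0,d/2)$ such that $2\delta(\beta+K)\le\frac\beta2\min_{|x|\le M_0}D$.

Put $\lambda_t=\lambda e^{-\beta t}$ and
$$W=U-\lambda_tD+2\delta\lambda_t.$$
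Since $U$ and $U_{-k}$ are stationary,
$$\mathcal DW=f(U)-\lambda_t\big(f(U)-f(U_{-k})\big)+\beta\lambda_t(D-2\delta).$$
By the mean value theorem, there are $\zeta_1,\zeta_2\in[U_{-k},U]$ and $\zeta_3\in[U_{-k},U+d]$ such that
$$f(U)-f(U-\lambda_tD)=\lambda_tDf'(\zeta_1),\qquad f(U)-f(U_{-k})=Df'(\zeta_2),$$
$$f(W)-f(U-\lambda_tD)=2\delta\lambda_tf'(\zeta_3).$$
Therefore
$$\begin{aligned}\mathcal DW-f(W)&=\lambda_t\Big[D\big(\beta+f'(\zeta_1)-f'(\zeta_2)\big)-2\delta\big(\beta+f'(\zeta_3)\big)\Big]\\&\ge\lambda_t\Big[\tfrac\beta2D-2\delta\big(\beta+f'(\zeta_3)\big)\Big].\end{aligned}$$
For $|x|\le M_0$, the last bracket is nonnegative by the choice of $\delta$. For $|x|>M_0$, it is nonnegative because $f'(\zeta_3)\le-\beta$. So $W$ is a supersolution.

Choose $M$ such that $D\le\delta$ for $|x|\ge M$. Then $W(0)\ge U-\lambda$ everywhere, and $W(0)\ge U+\delta\lambda$ for $|x|\ge M$. Hence $u_0\le W(0)$, and comparison gives $u\le W\le U+\lambda_t$.

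For the lower bound, use $D=D_k$ and $W=U+\lambda_tD-2\delta\lambda_t$. The same computation gives the same bracket with the opposite sign, now with $\zeta_1,\zeta_2\in[U,U_k]$ and $\zeta_3\in[U-d,U_k]$. Finally, take the smaller $\delta$ and the larger $M$ from the two cases. ∎

Lemma 9 implies Lyapunov stability. Precisely, for each $r>0$ there is $\varepsilon>0$ such that, for all $h$,
$$\begin{aligned}u_0\le U_h+\varepsilon&\ \Longrightarrow\ u(t)\le U_{h+r}+re^{-\beta t},\\ u_0\ge U_h-\varepsilon&\ \Longrightarrow\ u(t)\ge U_{h-r}-re^{-\beta t}.\end{aligned}\tag{8}$$
To see this, choose $\lambda\in(0,r]$ with $2\lambda\le\min_{|x|\le M}|U(x\pm r)-U(x)|$ for both signs. Put $\varepsilon=\delta\lambda$ and apply Lemma 9 to $U_{h\pm r}$.

**Lemma 10 (extremal phases).** For every front-like datum there are $h^-\le h^+$ such that, uniformly in $x$,
$$U_{h^-}-o(1)\le u(t)\le U_{h^+}+o(1)\qquad(t\to\infty).\tag{9}$$
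Moreover, with $J^\pm=\{|x+h^\pm|\le M+1\}$,
$$\limsup_{t\to\infty}\,\inf_{J^+}\big(U_{h^+}-u(t)\big)\le0,\qquad\limsup_{t\to\infty}\,\inf_{J^-}\big(u(t)-U_{h^-}\big)\le0.\tag{10}$$

*Proof.* Let
$$H^+=\{h:\|(u(t)-U_h)^+\|\to0\},\qquad H^-=\{h:\|(U_h-u(t))^+\|\to0\}.$$
We first show that these sets are nonempty. Choose $y_0$ with $\limsup_{x\to-\infty}u_0<y_0<a$, and solve $y'=f(y)$, $y(0)=y_0$. Then $y(t)\to0$. By (4),
$$u(t)-y(t)\le e^{Kt}P_t(u_0-y_0)^+,$$
and the right side tends to $0$ as $x\to-\infty$. So for every $\varepsilon>0$ there are $t_0$ and $h$ with $u(t_0)\le U_h+\varepsilon$. By (8), $H^+\ne\emptyset$. Similarly, $H^-\ne\emptyset$.

Both sets are closed. Since $U$ is strictly increasing, no element of $H^-$ exceeds an element of $H^+$. So $h^+=\min H^+$ and $h^-=\max H^-$ exist and satisfy (9).

Suppose that the first inequality in (10) fails. Then for some $\lambda\in(0,1]$ we have $u(t)\le U_{h^+}-2\lambda$ on $J^+$ at arbitrarily large times. Choose $h\in(h^+-1,h^+)$ with $\|U_{h^+}-U_h\|\le\delta\lambda/2$. By (9), at one of these times $u(t)$ satisfies the hypotheses of Lemma 9 for this $h$. So $h\in H^+$, a contradiction. The second inequality is symmetric. ∎

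**Proof of Theorem 2.** If every monotone front has the pinned speed, there is nothing to prove. Otherwise, let $(U,c)$ be a monotone front whose speed is not pinned. By Lemma 7, (H) holds. By Lemma 8, $U$ is strictly increasing.

Let $(V,c')$ be any front, and apply Lemma 10 to $u=V(x-(c'-c)t)$. At $x=0$, (9) shows that $V((c-c')t)$ stays away from $0$ and $1$ for large $t$. So $c'=c$, and (9) gives $V\le U_{h^+}$.

If $V$ is monotone, it is continuous by Lemma 7. If $V$ is continuous and $V\ne U_{h^+}$, then $V<U_{h^+}$ everywhere by Lemma 8. This contradicts (10). ∎

## 6. Proof of Theorem 3: sufficiency

In all three parts, the stated conditions imply that $X$ is not lattice and that (H) holds.

### Parts 1 and 2

We must show that $h^-=h^+$. Put $A_t=(U_{h^+}-u(t))^+$ and $B_t=(u(t)-U_{h^-})^+$. For fixed $n$, (4) and (9) give
$$U_{h^+}-u(t+n)\ge e^{-Kn}P_nA_t-o(1),$$
and there is an analogous bound involving $B_t$. So (10) implies, for every $n$,
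$$\inf_{J^+}P_nA_t\to0,\qquad\inf_{J^-}P_nB_t\to0\qquad(t\to\infty).\tag{11}$$

If $X$ is spread out, Lemma 8(3) gives $\int_{-1}^1(A_t+B_t)\to0$. Since $A_t+B_t\ge U_{h^+}-U_{h^-}$, we obtain $h^+=h^-$.

Now let $u_0$ be nondecreasing, and suppose that $\ell=(h^+-h^-)/4>0$. Put $\bar h=(h^++h^-)/2$. At each time, monotonicity of $u(t)$ gives one of two bounds.

- If $u(0,t)\le U(\bar h)$, then $A_t\ge U(\bar h+\ell)-U(\bar h)>0$ on $(-\ell,0)$.
- Otherwise, $B_t\ge U(\bar h)-U(\bar h-\ell)>0$ on $(0,\ell)$.

By Lemma 6 applied to $Y_1$, this contradicts (11).

### Part 3, (i)⇒(ii)

Let $\Lambda$ be the Lipschitz constant of $U$. Put $m=U(1)-U(0)$ and $J=[-M-1,M+1]$. Take $n$ and $\mu$ from Lemma 8(3). Define
$$\varrho=\min\Big(\frac12,\frac{e^{-Kn}\mu m}{6}\Big),\qquad s=\min\Big(\frac12,\frac{\delta\varrho}{2\Lambda}\Big),$$
and choose $T>0$ with $e^{Kn-\beta T}\le\delta\varrho/2$. None of these constants depends on $u_0$.

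For $0<\ell\le1$, say that $u$ is *confined to $[p,p+\ell]$ from time $t_0$* if
$$U_p-\ell e^{-\beta(t-t_0)}\le u(t)\le U_{p+\ell}+\ell e^{-\beta(t-t_0)}\qquad(t\ge t_0).$$
By Part 2 and (8) with $r=1/2$, this holds with $\ell=1$ for some $p$ and $t_0$.

**Claim.** If $u$ is confined to $[p,p+\ell]$ from time $t_0$, then it is confined to a subinterval of length $(1-s)\ell$ from time $t_1=t_0+T+n$.

By translating $u$, we may assume $p=0$. We have
$$\int_{-1}^1(U_\ell-U)=\int_1^{1+\ell}U-\int_{-1}^{-1+\ell}U\ge m\ell.$$
So at time $t_0+T$, one of $(U_\ell-u)^+$ and $(u-U)^+$ has integral at least $m\ell/2$ over $[-1,1]$.

Suppose it is the first. By (4) and Lemma 8(3),
$$U_\ell-u(t_1)\ge e^{-Kn}\mu m\ell/2-e^{Kn-\beta T}\ell\ge2\varrho\ell\quad\text{on }J.$$
Put $h=(1-s)\ell$. Then $U_\ell\le U_h+\delta\varrho\ell/2$. Hence
$$u(t_1)\le U_h-\varrho\ell\ \text{ on }J,\qquad u(t_1)\le U_h+\delta\varrho\ell\ \text{ on }\mathbb R.$$
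Lemma 9 gives $u(t)\le U_h+\varrho\ell e^{-\beta(t-t_1)}$ for $t\ge t_1$. The old lower bound gives $u(t)\ge U-\frac12\ell e^{-\beta(t-t_1)}$. Since $\varrho\le\frac12\le1-s$, the solution is confined to $[0,(1-s)\ell]$ from time $t_1$.

In the other case, the symmetric argument confines it to $[s\ell,\ell]$. This proves the claim.

Iterating the claim produces nested intervals that shrink to a point $h$, and
$$\|u(t)-U_h\|\le(\Lambda+1)(1-s)^k\qquad\text{for }t\ge t_0+k(T+n).$$
This is (ii), with $\kappa=-\log(1-s)/(T+n)$. The implication (ii)⇒(iii) is trivial. ∎

## 7. Proof of Theorem 3: necessity

### Part 1

Solutions with continuous data are continuous in $x$. So if $U$ attracts one such datum, then $U$ is continuous.

Suppose that $X$ is lattice. Then there are $v$ and $\ell>0$ such that $Y_t\in vt+\ell\mathbb Z$ almost surely. Put $p(x)=\frac{\ell}{4\pi}\sin(2\pi x/\ell)$ and
$$u(x,t)=U\big(x+p(x+vt)\big).$$
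For fixed $(x,t)$, we have $u(x+Y_s,t-s)=U_{p(x+vt)}(x+Y_s)$ almost surely. Since every translate of $U$ is stationary, $u$ is a solution. Its datum is continuous, nondecreasing and front-like.

This solution is periodic or constant in time. If it were attracted, there would be $h$ with $U(x+p(x))=U(x+h)$ for all $x$. Since $U$ is continuous and monotone, there are uncountably many $y$ such that $U$ takes the value $U(y)$ only at $y$. Each of them would satisfy $p(y-h)=h$. But this equation has at most countably many solutions. So $X$ is not lattice.

### Part 2

By Part 1, (H) holds, so $U$ is strictly increasing. Suppose that $X$ is not spread out. Choose a Borel null set $N$ with $\mathbb P(Y_n\in N)=1$ for all integers $n\ge1$. Let $u_0$ equal $U_1$ on $N$ and $U$ elsewhere.

By (4), $u(0,n)=U(1)$, whereas $u(\cdot,n)=U$ almost everywhere. So $u$ does not converge uniformly to any translate of $U$.

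### Part 3, (iii)⇒(i)

By Part 1, (H) holds. Let $\Phi_t$ denote the solution map.

**Step 1: a uniform rate on a ball.** Let $\mathcal O$ be the set of continuous front-like data with $\inf u_0>0$ and $\sup u_0<1$. It is a nonempty open subset of $C_b(\mathbb R)$. By (iii), it is the union of the relatively closed sets
$$\mathcal O_j=\Big\{u_0\in\mathcal O:\ \inf_h\|\Phi_tu_0-U_h\|\le je^{-t/j}\text{ for all }t\ge0\Big\},\qquad j\in\mathbb N.$$
By Baire's theorem, some $\mathcal O_j$ contains a closed ball, with centre $v_0$ and radius $r\in(0,1)$. Put $\eta=1/(10j)$. Replacing $U$ by a translate, we may assume that $\Phi_tv_0\to U$.

By (8) and (4), we can choose $t_0$ and then decrease $r$ so that
$$\omega(\|\Phi_tu_0-U\|)\le\eta\quad\text{for all }u_0\text{ in the ball and all }t\ge t_0.$$

**Step 2: comparison with the linearised flow.** For continuous $\varphi$ with $0\le\varphi\le1$, put
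$$w_\varphi(t)=\Phi_t(v_0+r\varphi)-\Phi_tv_0,\qquad T_t\varphi(x)=\mathbb E\Big[\varphi(x+Y_t)\exp\int_0^tf'(U(x+Y_s))\,ds\Big].$$
The potential of $w_\varphi$ in (3) differs from $f'(U)$ by at most $2K$ before time $t_0$, and by at most $\eta$ afterwards. So there is a constant $A$, independent of $t$ and $\varphi$, such that
$$A^{-1}e^{-\eta t}T_t\varphi\le w_\varphi(t)\le Ae^{\eta t}T_t\varphi.\tag{12}$$

Fix $k>0$ with $\omega(\|D_k\|)\le\eta$. For $0<h\le k$, the stationary difference $D_h$ has a potential within $\eta$ of $f'(U)$. So (3) gives
$$T_tD_h\ge e^{-\eta t}D_h.\tag{13}$$

The function $W=e^{2\eta t}(D_k+\varepsilon)$ satisfies
$$\mathcal DW-f'(U)W\ge e^{2\eta t}\big(\eta D_k-\varepsilon f'(U)\big).$$
The right side is nonnegative for small $\varepsilon>0$, because $D_k>0$ everywhere and $f'(U)<0$ outside a compact set. Comparison gives $T_t1\le W/\varepsilon$. Combining this with (13), and increasing $A$, we obtain
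$$e^{-\eta t}D_k\le T_t1\le Ae^{2\eta t}.\tag{14}$$

**Step 3: a dichotomy.** Let $m_0=\min_{[0,1]}D_k\in(0,1]$. Fix $t$ so large that
$$A(A^2+4j)e^{-2\eta t}<\tfrac12m_0e^{-\eta t},\qquad 4je^{-10\eta t}<\tfrac12A^{-1}m_0e^{-8\eta t}.$$
Let $\chi$ be the constant function $e^{-6\eta t}$. By (12) and (14),
$$A^{-1}e^{-8\eta t}D_k\le w_\chi(t)\le A^2e^{-3\eta t}.$$

Each of $\Phi_t(v_0+r\varphi)$ and $\Phi_t(v_0+r\chi)$ lies within $2je^{-10\eta t}$ of a translate of $U$. The translates are totally ordered. So one of the following holds on all of $\mathbb R$:
$$w_\varphi(t)\le w_\chi(t)+4je^{-10\eta t}\qquad\text{or}\qquad w_\varphi(t)\ge w_\chi(t)-4je^{-10\eta t}.$$
In the first case, (12) gives $\|T_t\varphi\|<\frac12m_0e^{-\eta t}$. In the second case, (4) gives
$$e^{Kt}P_t\varphi\ge w_\varphi(t)\ge\tfrac12A^{-1}m_0e^{-8\eta t}\quad\text{on }[0,1].$$
Since $\int P_t\varphi=\int\varphi$, there is $\varepsilon_0>0$, independent of $\varphi$, such that
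$$\|T_t\varphi\|\ge\tfrac12m_0e^{-\eta t}\quad\Longrightarrow\quad\int_{\mathbb R}\varphi\ge\varepsilon_0.\tag{15}$$

**Step 4: two test functions.** First take $\varphi=D_h/\|D_h\|$ with $0<h\le k$. By (13), the hypothesis of (15) holds. Since $\int D_h=h$, we obtain $\|D_h\|\le h/\varepsilon_0$. So $U$ is Lipschitz.

Next, suppose that the law of $Y_t$ is singular. Choose a compact null set $N$ with
$$e^{Kt}\,\mathbb P(Y_t\notin N)\le\tfrac12m_0e^{-\eta t}.$$
Choose a continuous $\varphi:\mathbb R\to[0,1]$ with $\varphi=1$ on $N$ and $\int\varphi<\varepsilon_0$. By (14),
$$T_t\varphi(0)\ge T_t1(0)-e^{Kt}\,\mathbb P(Y_t\notin N)\ge\tfrac12m_0e^{-\eta t}.$$
This contradicts (15). So $X$ is spread out. ∎

## 8. Regularity and applications

### Proof of Theorem 4

Let $\Gamma=\max_{[0,1]}g'=1+K^{-1}\max_{[0,1]}f'$. Let $s_0$ be the mass of the singular part of the law of $Z$. We first check that $s_0\Gamma<1$.

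- In case (a), $s_0=0$.
- In case (b), choose an absolutely continuous measure $\nu_1\le\nu$ of finite mass $\lambda>\max f'$. Then $Y$ has an independent compound Poisson summand with Lévy measure $\nu_1$, so $X$ is spread out. On the event that this summand jumps before $\tau$, the law of $Z$ is absolutely continuous. Hence $s_0\le K/(K+\lambda)<1/\Gamma$.
- In case (c), $s_0=0$ by Lemma 7.
- In case (d), $|\mathbb Ee^{i\xi Z}|\le K(K^2+c^2\xi^2)^{-1/2}$. This is square integrable, so $s_0=0$.

We can therefore write the law of $Z$ as $\rho_1(z)\,dz+\rho_2$, where $\rho_1\in C_c^\infty$ and $\rho_2$ is a signed measure of total variation $|\rho_2|<1/\Gamma$. Write $R=R_1+R_2$ accordingly. The operator $R_1$ maps $L^\infty$ into $C_b^\infty$.

**Lipschitz bound.** For $h>0$ we have $0\le g(U_h)-g(U)\le\Gamma D_h$ and $\int D_h=h$. So (5) gives
$$\|D_h\|\le\Gamma\|\rho_1\|\,h+\Gamma|\rho_2|\,\|D_h\|.$$
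Thus $U$ is Lipschitz. Hypothesis (H) now holds, since $X$ is not lattice in cases (a) and (b), and $c$ is not pinned in cases (c) and (d).

**First derivative.** Put $q=g'(U)\in C_b$ and $Bw=R_2(qw)$. The operator $B$ is a strict contraction both on $L^\infty$ and on $C_b$. Differentiating (5) gives $(I-B)U'=R_1(qU')$ almost everywhere, so $U'\in C_b$. Since $U'\ge(\min g')^nR^nU'$, Lemma 6 gives $U'>0$.

**Higher derivatives.** Suppose that $f\in C^k$ and $U\in C_b^i$, where $1\le i<k$. Then $(g(U))^{(i)}=qU^{(i)}+G$ with $q,G\in C_b^1$. Hence
$$(I-B)U^{(i)}=R_1(qU^{(i)})+RG\in C_b^1.$$
For small $\varepsilon>0$, $B$ is a strict contraction on $C_b^1$ with the norm $\|w\|+\varepsilon\|w'\|$. So $U\in C_b^{i+1}$.

If $U\in C_b^2$, Itô's formula gives $(P_tU-U)/t\to LU+cU'$ pointwise as $t\downarrow0$. Together with $\mathcal DU=f(U)$, this gives the pointwise equation.

**Stability and uniqueness.** The stability statements follow from Theorem 3(3). In cases (a) and (b), any other front $(V,c')$ is attracted by $U$. This forces $c'=c$ and $V=U_h$ for some $h$. ∎

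### Proof of Corollary 5

The operator $D_\theta^\alpha$ generates a strictly stable Lévy process [13, §14], and
$$|\mathbb Ee^{i\xi X_t}|=\exp\big(-t|\xi|^\alpha\cos(\theta\pi/2)\big).$$
If $(\alpha,\theta)\ne(1,\pm1)$, then $|\theta|<1$ and this function is integrable. So $X_t$ has a density for every $t>0$, and Theorems 1 and 4(a) apply.

In the excluded cases $L=\pm\partial_x$, so $Y_t=vt$ for some $v$. A continuous front would solve $vU'+f(U)=0$. If $v=0$, it could take only the values $0,a,1$. If $v\ne0$, it could not cross the equilibrium $a$. Both are incompatible with its limits. ∎

### A smooth unique front that is not exponentially stable

Let
$$Lu(x)=u(x+1)+u(x+\sqrt2)-2u(x),\qquad f(u)=u(1-u)(u-a).$$
The pinned speed is $0$. A monotone front with this speed would satisfy $f(U)=-LU\le0$, so it would take no value in $(a,1)$. It would therefore equal $1$ on a maximal half-line, with left endpoint $x_0$. At $x_0-\frac12$, the equation would read
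$$(1-U)\big(2+U(U-a)\big)=0$$
with $U<1$, which is impossible.

So the speed is not pinned. The process is neither lattice nor spread out. By Theorems 1–4, there is a smooth front with $U'>0$, unique up to translation among continuous fronts, which attracts all continuous nondecreasing front-like data. Nevertheless, some continuous front-like datum is not attracted at any exponential rate.

## References

1. F. Achleitner, C. Kuehn, *Traveling waves for a bistable equation with nonlocal diffusion*, arXiv:1312.6304; Adv. Differential Equations 20 (2015), 887–936.
2. P. W. Bates, P. C. Fife, X. Ren, X. Wang, *Traveling waves in a convolution model for phase transitions*, Arch. Rational Mech. Anal. 138 (1997).
3. É. Bouin, J. Coville, *Travelling waves in nonlocal reaction-dispersion equations with diffuse Lévy measures*, arXiv:2503.20381.
4. X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians II*, Trans. Amer. Math. Soc. 367 (2015).
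5. X. Chen, *Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations*, Adv. Differential Equations 2 (1997).
6. A. Chmaj, *Existence of traveling waves in the fractional bistable equation*, Arch. Math. 100 (2013).
7. R. Durrett, *Probability: Theory and Examples*, 4th ed., Cambridge University Press, 2010.
8. J. Fang, X.-Q. Zhao, *Bistable traveling waves for monotone semiflows with applications*, J. Eur. Math. Soc. 17 (2015).
9. P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977).
10. C. Gui, M. Zhao, *Traveling wave solutions of Allen–Cahn equation with a fractional Laplacian*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 785–812.
11. L. Ma, H.-T. Niu, Z.-C. Wang, *Global asymptotic stability of traveling waves to the Allen–Cahn equation with a fractional Laplacian*, Commun. Pure Appl. Anal. 18 (2019).
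12. G. Palatucci, O. Savin, E. Valdinoci, *Local and global minimizers for a variational energy involving a fractional norm*, Ann. Mat. Pura Appl. 192 (2013).
13. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
14. H. Yagisita, *Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach*, arXiv:0810.3398; Publ. RIMS 45 (2009).
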